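# Measurement induced purification in the central spin model: exact second Rényi entropy and absence of a mixed phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the central spin model with $L$ bath spins, in which every qubit is measured at a rate $\gamma$. Simulations of small systems have indicated a measurement-induced phase transition at a finite critical rate. We prove that the critical rate of the purification transition is zero. We obtain the second Rényi entropy in dual space exactly in the thermodynamic limit: its density is $-\log_2(1-e^{-\gamma t}/2)$ for any coupling constant. For trajectories weighted by the Born rule, the entropy is $Le^{-\gamma t}+O(L^{1/3}\ln^3L)$, and not even one qubit is protected for a time exponential in $L$. The absence of a volume law persists with arbitrary bounded couplings to the central spin, decoherence, energy relaxation, and gate errors.

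## I. Introduction

Unitary evolution hides quantum information in many-body correlations, while local measurements extract it. Their competition can produce a measurement-induced phase transition (MIPT) [1,2]. Below a critical measurement rate, an initially mixed state keeps an extensive entropy and purifies only after a time exponential in the system size. This mixed phase acts as a quantum error-correcting code [3]. It does not require spatial locality and is also found in all-to-all circuits [3,4].

Belov and Pogosov [5] examined the MIPT in the central spin model. From the residual entropy of small systems at $gt=15$, where $g$ is the coupling constant, they inferred critical rates of about $0.22g$ from the mutual entropy and $0.14g$ from the second Rényi entropy in dual space. The dual-space method is due to Zhou [6]. It weights trajectories by their squared probabilities, so its predictions can differ from Born-rule averages [7,8].

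A mixed phase is known to be absent for free fermions [9,10]. Other studies treat collective spins with permutation-symmetric monitoring [11–13], and in the fully symmetric subspace the entanglement is at most logarithmic [14]. Neither mechanism applies directly here, since the model is interacting and each local measurement breaks the permutation symmetry. Nor is the central spin an obvious bottleneck, because its total coupling grows with $L$. Earlier bounds for the star geometry concern unitary dynamics [15,16].

In this paper, we replace the numerical estimates of Ref. [5] with exact results and reach a different conclusion: there is no mixed phase at any $\gamma>0$. The reason is that bath spins last measured at nearly the same time, and with the same result, are nearly symmetric under exchange. They remain so until they are measured again. The bath therefore consists of a subextensive number of large spins. We turn this observation into a closed formula for the dual-space entropy and into bounds for Born-rule trajectories.

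Section II introduces the model, and Section III treats the mutual entropy. Section IV solves the dual-space problem. Section V considers Born-rule trajectories with noise and disorder, and Section VI bounds their purification time. Section VII contains our conclusions.

## II. Hamiltonian and preliminaries

In the rotating frame, the Hamiltonian of Ref. [5] is

$$
H=\sum_{j=1}^L h_j,\qquad h_j=g(\sigma_c^+\sigma_j^-+\sigma_c^-\sigma_j^+)=\frac g2(\sigma_c^x\sigma_j^x+\sigma_c^y\sigma_j^y),\tag{1}
$$

with $g>0$. It commutes with permutations of the bath and with the charge $Q=\sigma_c^z+\sum_j\sigma_j^z$. We write $d=2^{L+1}$. The projector onto $Q=\mu$ is $\Pi_\mu$, and its rank is $d_\mu$.

Each qubit $i$, including the central one, is measured with the projectors $P_{i,\pm}=(1\pm\sigma_i^z)/2$ at independent Poisson times. The list of times and sites is called the *schedule*, and $\mathbb E$ denotes the average over it. For a given schedule, a record $s$ of outcomes has a Kraus operator $K_s$, with $\sum_sK_s^\dagger K_s=1$. We put

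$$
\tilde\rho_s=K_s\rho_0K_s^\dagger,\qquad p_s=\operatorname{Tr}\tilde\rho_s,\qquad \rho_s=\tilde\rho_s/p_s .
$$

An overline denotes the Born average $\mathbb E\sum_sp_s(\cdots)$. Entropies are in bits, and $\|\cdot\|_p$ is the Schatten norm. Constants in $O(\cdot)$ may depend on $g$ and on the rates, but not on $L$.

In Section IV, we assume that the initial state satisfies

$$
\rho_0\le\frac{\alpha}{d},\qquad \operatorname{Tr}(\Pi_\mu\rho_0)\ge\frac{d_\mu}{\alpha d}\quad\text{for all }\mu,\tag{2}
$$

with $\alpha$ fixed as $L\to\infty$. The maximally mixed state has $\alpha=1$. A random mixed state $GG^\dagger/\operatorname{Tr}GG^\dagger$, with $G$ a square complex Gaussian matrix, satisfies Eq. (2) with $\alpha=5$ with probability tending to one. Indeed, its largest eigenvalue is $(4+o(1))/d$ and its diagonal elements are $(1+o(1))/d$. At fixed $L$, every full-rank state satisfies Eq. (2) for some $\alpha$.

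## III. Residual mutual entropy

The mutual entropy of Ref. [5] is a function of the averaged state, which obeys

$$
\partial_t\bar\rho=-i[H,\bar\rho]-\gamma\sum_i(1-\mathcal D_i)\bar\rho,\qquad \mathcal D_i\rho=\sum_\pm P_{i,\pm}\rho P_{i,\pm}.
$$

Its long-time limit follows from a standard argument. The maps $\mathcal D_i$ are orthogonal projectors in the Hilbert–Schmidt inner product. An eigenoperator $Y$ with eigenvalue $\lambda$ therefore satisfies $\operatorname{Re}\lambda\,\|Y\|_2^2=-\gamma\sum_i\|(1-\mathcal D_i)Y\|_2^2$.

If $\operatorname{Re}\lambda=0$, then $Y$ is diagonal. Since $[H,Y]$ then has zero diagonal, we get $\lambda=0$ and $[H,Y]=0$. The Hamiltonian connects all configurations of equal charge, so $Y$ is a function of $Q$. The evolution is a contraction and conserves $Q$, hence

$$
\bar\rho(\infty)=\sum_\mu\operatorname{Tr}(\Pi_\mu\rho_0)\,\Pi_\mu/d_\mu .
$$

Thus, the residual mutual entropy is the same for all $\gamma>0$ and cannot define a critical rate. This agrees with the observation of Ref. [6] that the single-copy equation does not detect a MIPT.

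## IV. Solution of the generalized Lindblad equation in a dual system

For our measurements, the equation of Refs. [5,6] reads

$$
\partial_t\rho_D=-i[H_D,\rho_D]+(L+1)\gamma\left(\frac{\sum_i\mathcal P_i\rho_D}{\operatorname{Tr}\sum_i\mathcal P_i\rho_D}-\rho_D\right).\tag{3}
$$

Here $\rho_D(0)=\rho_0\otimes\rho_0$, $H_D=H\otimes1+1\otimes H$, and $\mathcal P_i\rho_D=\sum_\pm P_{i,\pm}^{\otimes2}\rho_DP_{i,\pm}^{\otimes2}$. We have written the total rate as $(L+1)\gamma$, so that $\gamma$ is the rate per qubit. As usual, $\gamma$ is held fixed when $L\to\infty$.

The entropy is $S_D=-\log_2\operatorname{Tr}(X\rho_D)$, where $X$ swaps the two copies. Tracing out the central spin first, as in Ref. [5], changes each purity by at most a factor of two, and hence $S_D$ by at most one bit.

Direct substitution shows that $\rho_D=\psi/\operatorname{Tr}\psi$, where

$$
\partial_t\psi=-i[H_D,\psi]-r(t)\sum_i(1-\mathcal P_i)\psi,\qquad r(t)=\frac{(L+1)\gamma}{\operatorname{Tr}\sum_i\mathcal P_i\rho_D}.\tag{4}
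$$

The solution is $\psi=\mathbb E\sum_s\tilde\rho_s\otimes\tilde\rho_s$, with schedules of rate $r(t)$. Every state obeys $1/2\le\operatorname{Tr}\mathcal P_i(\rho\otimes\rho)\le1$, so $\gamma\le r\le2\gamma$. We define

$$
z_1=\sum_sp_s^2,\qquad z_2=\sum_s\operatorname{Tr}\tilde\rho_s^2,\qquad Z_{1,2}=\mathbb E z_{1,2},\qquad \tau=\int_0^tr\,du .
$$

The definition of $S_D$ and the trace of Eq. (4) give

$$
S_D=\log_2(Z_1/Z_2),\qquad \ln Z_1=(L+1)(\gamma t-\tau).\tag{5}
$$

The fully polarized states are unaffected by the dynamics. The record in which all outcomes are $+$ therefore gives, at all times,

$$
Z_2\ge(\alpha d)^{-2}.\tag{6}
$$

*Expansion of the Kraus operators.* Fix a schedule and divide a window $[t-w,t]$ into $m$ equal bins. Let $n$ be the number of bath spins not measured in the window. For every other bath spin $j$, let $I_j$ be the interval from its last measurement to the end of the bin containing that measurement.

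We treat $\sum_{j:\,u\in I_j}h_j$ as a perturbation at time $u$ and write each $h_j$ as two Pauli strings. The Dyson series takes the form

$$
K_s=\sum_{l\ge0}\int d\Lambda_l(a)\,K_s^a,\qquad \int|d\Lambda_l|\le\frac{\xi^l}{l!},\qquad \xi=\frac{gLw}{m}.\tag{7}
$$

The label $a$ lists $l$ Pauli kicks and their times, and $\Lambda_l$ does not depend on $s$. The operator $K_s^a$ contains the same measurements as $K_s$, but spin $j$ is decoupled during $I_j$, apart from the kicks. The kicks are unitary, so $\sum_sK_s^{a\dagger}K_s^a=1$.

Let $F$ be the set of bath spins kicked an odd number of times, so that $|F|\le l$. At the end of $I_j$, spin $j$ is in a $\sigma^z$ eigenstate fixed by $s$ and $F$. We sort the measured spins into at most $2m$ groups by bin and by this eigenstate. At the end of its bin, each group is in a permutation-symmetric state. All later operators in $K_s^a$ commute with the permutations of that group. Thus, the range of $K_s^a$ lies in a subspace $\mathcal H_{s,F}$ with

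$$
\dim\mathcal H_{s,F}\le2^{n+1}(L+1)^{2m}.\tag{8}
$$

We first keep $t$ in a bounded interval and write $\eta=\sqrt{L\ln L}$. Take $w=t$ and $m=\lceil\sqrt{L/\ln L}\rceil$, and let $k=L-n$ be the number of measured bath spins. Equations (7) and (8) give

$$
\|K_s\|_1\le R\equiv2^{n+1}(L+1)^{2m}e^\xi=2^ne^{O(\eta)} .
$$

Since $\|K_s\|\le1$, we have $p_s\le\alpha R/d$ and $\tilde\rho_s\le\alpha/d$. Hölder's inequality $\|Y\|_2^6\le\|Y\|_1^2\|Y\|_4^4$, applied to $Y=K_s\rho_0^{1/2}$, gives $\operatorname{Tr}\tilde\rho_s^2\ge d\,p_s^3/(\alpha R^2)$. Using also $\sum_sp_s^3\ge z_1^2$, we obtain

$$
z_1\le\frac{\alpha R}{d}=2^{-k}e^{O(\eta)},\qquad \frac{d\,z_1^2}{\alpha R^2}\le z_2\le\frac\alpha d .\tag{9}
$$

*A matching lower bound on $z_1$.* We now show that, in a weakly magnetized sector, repeated measurements of a bath spin almost always agree. The argument combines an approximately conserved quantity, in the spirit of Mazur [17], with the method of the quantum union bound [18].

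Consider the stationary state $\Pi_\mu/d_\mu$ with $\mu>0$, and the inner product $(Y,Y')=\operatorname{Tr}(Y^\dagger Y')/d_\mu$ for operators in this sector. Put $T_{ij}=\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y$. For a bath spin $j$, define

$$
O_j=\frac1\mu\sum_{i\ne j}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=\sigma_j^z-\frac{1+\sigma_c^z\sigma_j^z}{\mu}+\frac1\mu\sum_{i\ne j}T_{ij},
$$

with sums over the bath. This operator commutes with $H$, since $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j+1$ is twice a transposition. The correction terms are mutually orthogonal, so

$$
\|O_j-\sigma_j^z\|^2\le\frac{4L}{\mu^2},\qquad \|(1-\mathcal D_i)O_j\|^2\le\frac4{\mu^2}\quad(i\ne j).
$$

Let the schedule contain $M$ measurements, of which $M_c$ act on the central spin. Two consecutive outcomes on spin $j$ differ with probability $[1-(\sigma_j^z,Y)]/2$. Here $Y$ is obtained from $\sigma_j^z$ by Hamiltonian evolution and at most $M$ maps $\mathcal D_i$ with $i\ne j$.

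We follow the quantity $\mathcal E=2\|O_j-Y\|^2+1-\|Y\|^2$ along this sequence. Initially $\mathcal E\le8L/\mu^2$, and Hamiltonian evolution leaves it unchanged. With $\mathcal Q=1-\mathcal D_i$, one measurement changes it by

$$
2\|\mathcal QO_j\|^2-2\|\mathcal Q(O_j-Y)\|^2+\|\mathcal QY\|^2\le4\|\mathcal QO_j\|^2\le16/\mu^2 .
$$

Consequently,

$$
2-2(\sigma_j^z,Y)=\|\sigma_j^z-Y\|^2+1-\|Y\|^2\le2\|\sigma_j^z-O_j\|^2+\mathcal E\le\frac{16(L+M)}{\mu^2}.
$$

The expected total number of disagreements is thus at most $4M(L+M)/\mu^2$.

By Eq. (2), the normalized restriction of $\rho_0$ to this sector is at most $\alpha^2\Pi_\mu/d_\mu$. For this restricted state, with probability at least $1/2$, there are at most $f=8\alpha^2M(L+M)/\mu^2$ disagreements. The number of such records is at most $2^{k+M_c}(M+1)^f$. The sectors contribute additively to $p_s$, because $K_s$ commutes with $Q$. The Cauchy–Schwarz inequality then gives

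$$
z_1\ge\frac14\left(\frac{d_\mu}{\alpha d}\right)^2 2^{-k-M_c}(M+1)^{-f}.\tag{10}
$$

We use the binomial estimate $d_\mu/d\ge e^{-\mu^2/(L+1)}/(L+2)$ and choose the allowed $\mu$ closest to $L^{3/4}(\ln L)^{1/4}$. Call a schedule regular if $M\le4(L+1)\tau$ and $M_c\le4\tau$. For regular schedules, Eqs. (9) and (10) give $z_1=2^{-k}e^{O(\eta)}$ and $z_2=2^{-L}e^{O(\eta)}$.

By Markov's inequality, regular schedules have probability at least $1/2$. This remains true after reweighting by $2^{-k}$, which does not increase the means of $M$ and $M_c$. The upper bounds in Eq. (9) hold for all schedules. Each bath spin is unmeasured with probability $e^{-\tau}$, so

$$
Z_1=\left(\frac{1+e^{-\tau}}2\right)^Le^{O(\eta)},\qquad Z_2=2^{-L}e^{O(\eta)} .
$$

Equation (5) now yields $S_D=L\log_2(1+e^{-\tau})+O(\eta)$ and $e^\tau=2e^{\gamma t}-1+O(\eta/L)$. We arrive at our first result, uniform on bounded time intervals:

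$$
\boxed{S_D(t)=-L\log_2\!\left(1-\tfrac12e^{-\gamma t}\right)+O\!\left(\sqrt{L\ln L}\right).}\tag{11}
$$

*Arbitrarily long times.* Fix $0<\epsilon<1/2$. Choose constants $w$ and $m$ with $\gamma w\epsilon\ge4$ and $m^\epsilon\ge4e^{gw}$, and let $t\ge w$. The probability that $n>\epsilon L$ is at most $2^Le^{-\gamma w\epsilon L}\le d^{-2}$.

For the remaining schedules, let $E_s$ project onto the span of all $\mathcal H_{s,F}$ with $|F|\le\epsilon L$. Its rank is at most $R'=2^{1+[\epsilon+h(\epsilon)]L}(L+1)^{2m}$, where $h$ is the binary entropy. Put $b_s=\operatorname{Tr}[(1-E_s)\tilde\rho_s]$. Equation (7), the normalization of $K_s^a$, and the triangle inequality give

$$
\Big(\sum_sb_s\Big)^{1/2}\le\sum_{l>\epsilon L}\frac{\xi^l}{l!}\le m^{-\epsilon L}e^{m\xi}\le\frac1d .
$$

Since $p_s^2\le2R'\operatorname{Tr}\tilde\rho_s^2+2b_s^2$, Eq. (6) implies

$$
Z_1\le2R'Z_2+3d^{-2}\le(2R'+3\alpha^2)Z_2 .
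$$

Hence $0\le S_D/L\le\epsilon+h(\epsilon)+o(1)$ simultaneously for all $t\ge w$. At these times, the density in Eq. (11) is also below $\epsilon$. As $\epsilon$ is arbitrary,

$$
\boxed{\lim_{L\to\infty}\ \sup_{t\ge0}\left|\frac{S_D(t)}L+\log_2\!\left(1-\tfrac12e^{-\gamma t}\right)\right|=0 .}\tag{12}
$$

*Residual entropy of a finite system.* It remains to exclude a subextensive residual value of $S_D$. We use the modified-norm method of hypocoercivity [19]. Write Eq. (4) as $\partial_t\psi=-i\mathcal A\psi-r\mathcal N\psi$, where $\mathcal A=[H_D,\cdot]$ and $\mathcal N=\sum_i(1-\mathcal P_i)$ are Hermitian in the Hilbert–Schmidt inner product.

The kernel of $\mathcal N$ is spanned by $e_x=|x,x\rangle\langle x,x|$, where $x$ is a spin configuration. Both operators annihilate the two fully polarized $e_x$. Let $\phi$ be the component of $\psi$ orthogonal to these two vectors, and let $P$ project onto the span of the other $e_x$. On this complement, $\mathcal N\ge1-P$.

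The operator $\mathcal A$ is a signed sum of four copies of $H$, one for each index of $e_x$. Each copy flips two spins. If $n_x\ge1$ bath spins are opposite to the central spin in $x$, then

$$
P\mathcal AP=0,\qquad \mathcal N\mathcal AP=2\mathcal AP,\qquad \Omega^2e_x\equiv P\mathcal A^2e_x=4g^2n_xe_x .
$$

Define $B=\Omega^{-2}P\mathcal A$. It satisfies

$$
BP=0,\qquad B\mathcal AP=P,\qquad B\mathcal N=2B,\qquad \|\Omega B\|\le1,\qquad \|B\|\le\frac1{2g}.
$$

We also have $\|B\mathcal A\|=\|\mathcal A^2P\Omega^{-2}\|\le\sqrt L+3$. To see this, expand $\mathcal A^2$ into sixteen terms. Each term leaves at least two indices unchanged, so it maps different $e_x$ to orthogonal vectors. Since $\|H^2|x\rangle\|^2=g^4n_xL$, each of the four squares contributes at most $\sqrt L/4$. Each of the twelve cross terms contributes $1/4$.

Put $\phi_\parallel=P\phi$, $\phi_\perp=\phi-\phi_\parallel$, $\mathcal G=\operatorname{Im}(\phi,B\phi)$, and $\kappa=\sqrt L+3+2\gamma/g$. Then $\partial_t\|\phi\|^2\le-2\gamma\|\phi_\perp\|^2$, and

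$$
\begin{aligned}
\partial_t\mathcal G&=\|\Omega B\phi_\perp\|^2-\|\phi_\parallel\|^2-\operatorname{Re}(\phi_\parallel,B\mathcal A\phi_\perp)-2r\mathcal G\\
&\le\|\phi_\perp\|^2-\|\phi_\parallel\|^2+\kappa\|\phi_\parallel\|\|\phi_\perp\|\le\kappa^2\|\phi_\perp\|^2-\tfrac12\|\phi_\parallel\|^2 .
\end{aligned}
$$

The functional $\|\phi\|^2+\gamma\mathcal G/\kappa^2$ therefore has derivative at most $-\gamma\|\phi\|^2/(2\kappa^2)$. It differs from $\|\phi\|^2$ by at most $\|\phi\|^2/32$. Since $\|\phi(0)\|\le\operatorname{Tr}\rho_0^2\le\alpha/d$, it follows that $\|\phi(t)\|\le1.1(\alpha/d)e^{-\gamma t/(5\kappa^2)}$.

The polarized components cancel in $Z_1-Z_2=\operatorname{Tr}[(1-X)\psi]$, so $Z_1-Z_2\le2d\|\phi\|$. With Eq. (6), we find for all $L$, $t$, and $\gamma>0$

$$
\boxed{S_D(t)\le4\alpha^3\,4^{L+1}\exp\left[-\frac{\gamma t}{5(\sqrt L+3+2\gamma/g)^2}\right].}\tag{13}
$$

The same proof applies when $X$ swaps any subsystem, in particular the bath.

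Thus, the order parameter of Ref. [5] falls below any fixed threshold within a time $O(L^2)$. If the total rate is held fixed instead of $\gamma$, this time is $O(L^3)$. The critical rate is zero in both conventions.

Equation (11) also shows how an apparent critical rate can arise. At a fixed observation time, the entropy density crosses a small threshold $s_0$ at $\gamma_*=t^{-1}\ln[1/(2-2^{1-s_0})]$. This value is independent of $L$ for large systems, but it vanishes as $1/t$.

## V. Born-rule entropy and the impact of disorder, gate errors, relaxation, and decoherence

The squared weights favor atypical records, and at long times they select the polarized states. We therefore turn to Born averages, which we treat in a more general model.

Let $H=H_c+\sum_jh_j$. Here $H_c$ acts on the central spin, and $h_j$ is any Hermitian operator on the pair $(c,j)$ with $\|h_j\|\le g$. Let $\nu$ be the dimension of a real affine space containing all the $4\times4$ matrices $h_j$. Equation (1) has $\nu=0$, and unequal couplings and excitation energies give $\nu\le2$. One can always achieve $\nu\le12$ by moving terms into $H_c$.

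The central spin may have arbitrary jump operators. Each bath spin has the same finite set of rank-one jump operators,

$$
J_a=|u_a\rangle\langle v_a|,\qquad \|u_a\|=1,\qquad \gamma\le\Gamma\equiv\sum_aJ_a^\dagger J_a\le\gamma_+ .
$$

Our measurements correspond to $\sqrt\gamma P_\pm$. All the noise channels of Ref. [5] can be added at arbitrary rates. The relaxation operators $\sigma^\pm$ have rank one. A Pauli operator $\sigma$, describing decoherence or gate errors, has the same dissipator as the rank-one pair $(1\pm\sigma)/\sqrt2$. For the moment, all jumps are recorded. The initial state is arbitrary.

*Groups of spins.* Let $\lambda\ge1$ and $w=\min(t,\gamma^{-1}\ln L)$. We divide $[t-w,t]$ into $m=\lceil\lambda\ln L\rceil$ bins of length $\delta\le1/(\gamma\lambda)$. We also cover the matrices $h_j$ by at most $(1+4\lambda)^\nu$ balls of radius $\epsilon=g/\lambda$, and assign each spin to a ball containing its $h_j$.

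At the end of each bin, the spins that jumped in it are sorted into groups by their ball and by the label $a$ of their latest jump. A spin leaves its group when it jumps again. The number of groups is $N_G=O(\lambda^{\nu+1}\ln L)$.

For a group $G$ of $n$ spins, define the operator $D_G=n/2-S_G$, where $S_G$ is the total-spin quantum number. It vanishes on symmetric states. By addition of angular momenta, $D_{G\setminus i}$ commutes with $D_G$ and takes the value $D_G$ or $D_G-1$. We will bound

$$
\Phi=\overline{\textstyle\sum_G\langle D_G\rangle},
$$

which is zero at the start of the window. It can change in three ways.

*Creation of a group.* Let $\chi_j=1-|u_a\rangle\langle u_a|_j$, where $a$ labels the latest jump of spin $j$. A spin projection cannot exceed the total spin, so $D_G\le\sum_{j\in G}\chi_j$.

Let $f_j$ be the average of $\langle\chi_j\rangle$ times the indicator that $j$ has jumped in the current bin. This event has probability at most $\gamma_+\delta$. A jump sets $\chi_j$ to zero, so $f_j$ is driven only by $i[h_j,\chi_j]-\{\Gamma_j,\chi_j\}/2$. The Cauchy–Schwarz inequality gives

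$$
\dot f_j\le(2g+\gamma_+)\sqrt{\gamma_+\delta\,f_j},
$$

and hence $f_j\le(g+\gamma_+)^2\gamma_+\delta^3$ at the end of the bin. All group creations together add at most $\Phi_0=O(Lm\delta^3)=O(L\lambda^{-2}\ln L)$ to $\Phi$.

*Later jumps.* Jumps outside $G$ do not change the average of $D_G$. Jumps inside $G$, together with their no-jump evolution, contribute to its derivative the operator

$$
\sum_{i\in G}\Gamma_iD_{G\setminus i}-\Big(\sum_{i\in G}\Gamma_i\Big)D_G .
$$

This operator is permutation invariant, so it commutes with $D_G$. A vector with $D_G=D$ is supported on $D_{G\setminus i}\le D$, and $\Gamma_i\ge0$ commutes with $D_{G\setminus i}$. The operator is therefore nonpositive, and these jumps cannot increase $\Phi$.

*Unequal couplings.* The Hamiltonian commutes with $D_G$ except for a term $V=\sum_{i\in G}V_i$. Here $V_i$ is the deviation of $h_i$ from the center of its ball, so $\|V_i\|\le\epsilon$. Each $V_i$ conserves $D_{G\setminus i}$ and thus changes $D_G$ by at most one.

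Let $\pi_{ij}$ be the singlet projector of a pair in $G$. Then

$$
W\equiv\sum_{i<j}\pi_{ij}=\tfrac12D_G(n+1-D_G),\qquad [W,V]=\sum_{i<j}[\pi_{ij},V_i+V_j].
$$

For unit vectors $\varphi$ and $\varphi'$ with $D_G=D+1$ and $D_G=D$, respectively, this gives

$$
\frac{n-2D}2\,|\langle\varphi|V|\varphi'\rangle|\le2\epsilon\sum_{i<j}\big(\|\pi_{ij}\varphi\|+\|\pi_{ij}\varphi'\|\big)\le2\epsilon n\sqrt{n(D+1)} .
$$

For $D\le n/4$, we conclude that $|\langle\varphi|V|\varphi'\rangle|\le8\epsilon\sqrt{n(D+1)}$. For $D>n/4$, the same bound follows from $\|V\|\le n\epsilon$.

Summing over $D$ with the Cauchy–Schwarz inequality gives $|\langle[V,D_G]\rangle|\le16\epsilon\sqrt{n\langle D_G\rangle}$ in any state. The total contribution to $\dot\Phi$ is therefore at most $16\epsilon\sqrt{L\Phi}$.

*Entropy bound.* The maximum of $\Phi$ over the window obeys $\Phi_{\max}\le\Phi_0+16\epsilon w\sqrt{L\Phi_{\max}}$. Hence

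$$
\Phi(t)\le2\Phi_0+256\epsilon^2w^2L=O(L\lambda^{-2}\ln^2L).\tag{14}
$$

Let $A$ be any set of qubits, and let $n_A$ count its bath spins that did not jump in the window. Every jump rate is at least $\gamma$, so $\overline{n_A}\le|A|e^{-\gamma w}\le|A|e^{-\gamma t}+1$.

We apply the Gibbs inequality $S(\rho)\le\langle Y\rangle+\log_2\operatorname{Tr}2^{-Y}$ to the reduced state $\rho_{s,A}$, with $Y=\log_2L\sum_GD_{G\cap A}$. For $n$ spins, the eigenspace with a given $D$ has dimension at most $(n+1)\binom nD$. Therefore,

$$
\operatorname{Tr}2^{-Y}\le2^{1+n_A}(L+1)^{N_G}(1+1/L)^L .
$$

Using $D_{G\cap A}\le D_G$, Eq. (14), and $\lambda=L^{1/(\nu+3)}$, we obtain

$$
\boxed{\overline{S(\rho_{s,A})}\le|A|e^{-\gamma t}+O\!\left(L^{\frac{\nu+1}{\nu+3}}\ln^3L\right).}\tag{15}
$$

This bound is uniform in $t$, $A$, and $\rho_0$. For $t\ge\gamma^{-1}\ln L$, it excludes both an extensive entropy and volume-law entanglement. No symmetry or integrability of $H$ is required.

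If the noise is not recorded, the conditional state is a mixture of the trajectories considered here. Equation (15) then bounds the average entanglement of formation between $A$ and everything else, including a reference that purifies $\rho_0$.

The leading term of Eq. (15) is exact for the Hamiltonian (1) without noise and with $\rho_0=1/d$. In this case, $K_s$ and $\rho_s$ commute with the permutations of the $n$ bath spins that were never measured. By Schur's lemma, $\rho_s$ is maximally mixed on the multiplicity space of each total spin $n/2-D$ of these spins. Let $m_D$ be the dimension of that space.

Averaged over $s$, the sector $D$ has probability $w_D=(n-2D+1)m_D2^{-n}$. The average entropy is therefore at least $\sum_Dw_D\log_2m_D\ge n-2\log_2(n+1)$. Since $\mathbb En=Le^{-\gamma t}$, we find, uniformly in time,

$$
\boxed{\overline{S(\rho_s)}=Le^{-\gamma t}+O(L^{1/3}\ln^3L).}\tag{16}
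$$

## VI. Time of complete purification

Equation (16) still allows a subextensive number of qubits to survive for an exponentially long time. We now exclude this for the Hamiltonian (1) without noise.

Following the theory of purification of quantum trajectories [20,21], we study how areas contract. For a two-dimensional subspace $C$ with orthonormal basis $\varphi,\varphi'$, define

$$
q_t(C)=\mathbb E\sum_s\|K_s\varphi\wedge K_s\varphi'\|\le\mathbb E\sum_s\|K_s\varphi\|\,\|K_s\varphi'\|\le\sqrt{1-\Delta^2}.\tag{17}
$$

Here $\Delta$ is the total variation distance between the distributions of schedule and record for $\varphi$ and $\varphi'$. Area factors multiply along a trajectory, so $q_t=\sup_Cq_t(C)$ obeys $q_{t+t'}\le q_tq_{t'}$.

*Subspaces that overlap with a configuration.* Suppose that the projection of some configuration $|x\rangle$ onto $C$ has squared norm at least $e^{-y}$, with $1\le y\le L/4$. Choose $\varphi$ along this projection, so that $\langle x|\varphi'\rangle=0$.

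We use the following form of the two-constants theorem [22]. If $f$ is analytic on the closed unit disc, $|f|\le1$ there, and $0<p<1$, then

$$
\max_{1-p\le z\le1}|f(z)|\ge|f(0)|^{\pi/p}.\tag{18}
$$

It holds because the slit $[1-p,1]$ has harmonic measure $\frac2\pi\arcsin\frac p{2-p}\ge p/\pi$ at the origin. A similar use of analyticity is known in population recovery [23].

Define $\mathcal J\rho=\sum_i(P_{i,x_i}\rho P_{i,x_i}-\rho)$ and

$$
F(a,b)=\tfrac12\operatorname{Tr}\left[e^{-ia[H,\cdot]+b\mathcal J}\big(|\varphi\rangle\langle\varphi|-|\varphi'\rangle\langle\varphi'|\big)\right].
$$

For $b\ge0$, the map $e^{b\mathcal J}$ contracts the trace norm. The Trotter formula then gives $|F(a,b)|\le e^{2gL|a|}$ for complex $a$.

Let $N_x$ count the qubits that differ from $x$. Then $F(0,b)=f(e^{-b})$, where

$$
f(z)=\tfrac12\left(\langle\varphi|z^{N_x}|\varphi\rangle-\langle\varphi'|z^{N_x}|\varphi'\rangle\right).
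$$

This polynomial is bounded by one on the disc, and $f(0)\ge e^{-y}/2$. Put $p=\sqrt{y/L}$. By Eq. (18), there is a $b\in[0,2p]$ with $|F(0,b)|\ge e^{-O(\sqrt{Ly})}$.

Next, put $T=4p/\gamma$ and apply Eq. (18) on $[1/2,1]$ to the function $e^{-2gLT}F(Tz,b)$. We find an $a\in[T/2,T]$ with $|F(a,b)|\ge e^{-O(\sqrt{Ly})}$.

Consider a run of duration $a$ at the measurement rate $b/a\le\gamma$. Then $2F(a,b)$ is the difference, between $\varphi$ and $\varphi'$, of the probabilities that all outcomes agree with $x$. The density of these schedules relative to schedules of rate $\gamma$ is at most $e^{\gamma T(L+1)}$. At the true rate, we therefore have $\Delta\ge2|F(a,b)|e^{-\gamma T(L+1)}$, and Eq. (17) gives

$$
q_T(C)\le1-e^{-O(\sqrt{Ly})}.\tag{19}
$$

*Reaching such a subspace.* Start from the maximally mixed state on an arbitrary $C$ and evolve for a time $T_1=3\gamma^{-1}\ln L$. We first consider an auxiliary process in which the central spin is measured at the larger rate $\gamma'=\gamma L^{5/6}$.

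Let $\Theta=\sum_{i<j}T_{ij}$, summed over the bath. The operator $\Theta-Q\sigma_c^z$ differs from $\sum_{i<j}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ by a function of $Q$. In the averaged state, we thus have $\partial_u\langle\Theta-Q\sigma_c^z\rangle=-2\gamma\langle\Theta\rangle$. Since $\|\Theta\|\le L^2$ and $\|Q\|\le L+1$, it follows that

$$
\Big\langle\big(\textstyle\sum_j\sigma_j^x\big)^2+\big(\sum_j\sigma_j^y\big)^2\Big\rangle=2L+2\langle\Theta\rangle=O(L)\qquad\text{for }u\ge T_1/3.\tag{20}
$$

Let $x_j$ be the latest outcome on bath spin $j$, with $x_j=1$ before its first measurement. Introduce the current $\hat I_j=i[H,\sigma_j^z]=g(\sigma_c^x\sigma_j^y-\sigma_c^y\sigma_j^x)$ and the averages $A_j=\overline{x_j\langle\sigma_j^z\rangle}$ and $B_j=\overline{x_j\langle\hat I_j\rangle}$. They obey

$$
\dot A_j=B_j+\gamma(1-A_j),\qquad \dot B_j=-(\gamma+\gamma')B_j+\overline{x_j\langle i[H,\hat I_j]\rangle}.
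$$

Apart from bounded terms, $[H,\hat I_j]$ consists of bounded operators multiplied by $\sum_i\sigma_i^x$ or $\sum_i\sigma_i^y$. By Eq. (20), the last term is $O(\sqrt L)$ for $u\ge T_1/3$. Hence $B_j=O(L^{-1/3})$ for $u\ge2T_1/3$, and $1-A_j(T_1)=O(L^{-1/3})$. With $x_c=1$, this means that $\overline{\langle N_x\rangle}=O(L^{2/3})$ at time $T_1$.

We apply Markov's inequality twice. With probability at least $3/4$, half of the weight of $\rho_s$ lies on configurations within distance $O(L^{2/3})$ of $x$. One of these configurations then has weight at least $e^{-y}$, with $y$ a fixed multiple of $L^{2/3}\ln L$. Since $\rho_s$ is supported on $K_sC$, either this subspace is one-dimensional or Eq. (19) applies to it.

With probability at least $1/2$, this event occurs together with $M_c\le4\gamma'T_1$. The density of the auxiliary process relative to the true one is at most $(\gamma'/\gamma)^{M_c}$. The event therefore has true probability at least $e^{-O(L^{5/6}\ln^2L)}$.

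The area factor accumulated up to $T_1$ is at most $p_s$. Combining the two stages, we obtain $q_{T_1+T}\le1-e^{-O(L^{5/6}\ln^2L)}$.

Finally, let $\rho_0=\sum_i\lambda_i|\varphi_i\rangle\langle\varphi_i|$ be the spectral decomposition of any initial state. The Cauchy–Binet formula gives

$$
\tfrac12p_s^2(1-\operatorname{Tr}\rho_s^2)=\sum_{i<j}\lambda_i\lambda_j\|K_s\varphi_i\wedge K_s\varphi_j\|^2 .
$$

We take square roots, sum over records, and use $\sum_{i<j}\sqrt{\lambda_i\lambda_j}\le d/2$. The submultiplicativity of $q_t$ then yields

$$
\boxed{\overline{\sqrt{1-\operatorname{Tr}\rho_s^2}}\le2^{L+2}e^{-t/t_*},\qquad t_*=\exp\!\left[O(L^{5/6}\ln^2L)\right].}\tag{21}
$$

Every initial state thus purifies within a time $O(Lt_*)=e^{o(L)}$, for every $\gamma>0$.

## VII. Conclusions

We have shown that the monitored central spin model has no mixed phase at any nonzero measurement rate. The density of the second Rényi entropy in dual space is $-\log_2(1-e^{-\gamma t}/2)$, and the Born-rule entropy density is $e^{-\gamma t}$. Neither depends on the coupling constant. The dual-space entropy vanishes in polynomial time, and Born-rule trajectories purify completely in subexponential time.

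The rates $0.22g$ and $0.14g$ of Ref. [5] therefore do not mark a transition in the residual entropy. They are naturally interpreted as finite-time crossovers, although we have not tried to reproduce their numerical values.

The absence of a volume law extends to every Hamiltonian with bounded couplings on a star of qubits, including in the presence of decoherence, relaxation, and gate errors. We do not claim that the subextensive exponents are optimal, and the true purification time may be much shorter than the bound (21). Our results leave open transitions between different subextensive entanglement regimes.
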